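\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BH}{\mathbb H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\Fb}{\mathfrak b}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\Ft}{\mathfrak t}
\newcommand{\Fu}{\mathfrak u}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\RU}{\mathrm U}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\git}{/\!\!/}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Geometric multiplicities]{An Algebraic Proof of Wan's Comparison Theorem for Geometric Multiplicities}
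\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan defined a geometric multiplicity for spherical varieties. He proved that over a $p$-adic field it agrees with the multiplicity formulas known for the Whittaker, Gan-Gross-Prasad, Ginzburg-Rallis, Galois and Shalika models. His proof uses Shalika germs and local trace formulas on Lie algebras. We give a proof without harmonic analysis. The Whittaker case follows from Tate duality, the Gan-Gross-Prasad case from a Schur complement identity, and the Ginzburg-Rallis case from writing a sextic polynomial as a $2\times2$ determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field, $G$ a connected reductive group over $F$, $H$ a spherical subgroup and $\chi$ a character of $H(F)$. A multiplicity formula expresses the number
$$m(\pi,\chi)=\dim\Hom_{H(F)}(\pi,\chi)$$
through the Harish-Chandra character $\theta_\pi$ of an irreducible representation $\pi$ of $G(F)$.

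For the Whittaker model, such a formula goes back to Rodier \cite{Rod}; see also \cite{MW}, \cite{Var}. Waldspurger \cite{W10}, \cite{W12} found one for the orthogonal Gan-Gross-Prasad model. Formulas followed for the unitary Gan-Gross-Prasad model \cite{B12}, \cite{B15}, the Ginzburg-Rallis models \cite{Wan15}, \cite{Wan16}, \cite{WZ}, the Galois model \cite{B18} and the Shalika model \cite{BW}. Wan \cite{Wan} then defined an expression $m_{geom}(\theta_\pi)$ for a general spherical pair, and conjectured that it computes the multiplicity.

\subsection{Main results}
We give a new proof of the main theorem of \cite{Wan}, which is Theorem 1.2 there. All numbers in references to \cite{Wan} are those of the arXiv version.

\begin{thm}[Wan]\label{main}
For the Whittaker, Gan-Gross-Prasad, Ginzburg-Rallis, Galois and Shalika models, $m_{geom}$ coincides term by term with the geometric side of the known multiplicity formula. Hence the conjectured identity $m(\pi,\chi)=m_{geom}(\theta_\pi)$ holds for every $\pi$ to which the known formula applies.
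\end{thm}

The difficulty is to determine a set $\CN$ of regular nilpotent orbits, which is defined by comparing Kostant sections with a slice $\Sigma\subset\Fg(F)$. Wan translates this question into one about Shalika germs by a theorem of Kottwitz \cite{K}. For the Whittaker model he then uses results of Shelstad, Vign\'eras and Harish-Chandra on orbital integrals. For the Gan-Gross-Prasad and Ginzburg-Rallis models he uses the local trace formula on the Lie algebra, together with the germ computations of \cite[\S\S11.4--11.6]{W10}.

We use none of these results, and no lemma of \cite{Wan}. The definition of $\CN$ tests only the so-called null elements. Their characteristic polynomials factor, and a factorization lets one write down the required point of $\Sigma$. For example, in the Gan-Gross-Prasad case a null element is a pair $(X,Y)$ in which one member, say $Y$, has characteristic polynomial essentially $a(s)\bar a(-s)$. If a vector $v$ puts $X$ into the Kostant section, then $a(X)v$ puts $(X,Y)$ into $\Sigma$.

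Several ingredients have earlier sources. The computation of the supports, which is already elementary in \cite{Wan}, follows that paper. The normal form and the characteristic polynomial identity in Lemma \ref{slice} are versions of those in \cite[\S9]{W10} and \cite[\S10]{B15}. The slice for the Ginzburg-Rallis model was studied in \cite[\S8]{Wan15}. Describing rational orbits by polynomials modulo norms is classical; see \cite{W01}, \cite{BG}. The splitting by the stabilizer of an alcove in Lemma \ref{survive} is due to Iwahori and Matsumoto \cite{IM}, and our use of it is akin to Langlands' treatment of endoscopic data \cite{L}.

\begin{rmk}
As in \cite{Wan}, the last sentence of Theorem \ref{main} is obtained by quoting the known formulas. These cover all irreducible representations for the Whittaker model, the tempered ones for the Gan-Gross-Prasad and Ginzburg-Rallis models, and the discrete series for the Galois and Shalika models. Wan's Conjecture 6.4 also has a clause about almost all tempered representations. For the last two models, neither his argument nor ours adds anything to \cite{B18} and \cite{BW} on that clause. The formula for $K$-types in \cite{Wan} is an independent result, generalized in \cite{Wan21}, and is not discussed here.
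\end{rmk}

Section 2 recalls the definitions and lists the facts that we quote. Sections 3, 4 and 5 treat the Whittaker, Gan-Gross-Prasad and Ginzburg-Rallis models. Section 6 treats the two remaining models.

\section{Preliminary}

\subsection{Notation}
We write $Z_G$ for the center of $G$, and $G_x$ for the neutral component of the centralizer of $x$. Fix a nontrivial additive character $\psi$ of $F$ and a nondegenerate invariant symmetric form $\langle\,,\rangle$ on $\Fg$.

Our pairs have the following shape. There is a parabolic subgroup $P=G_0N$ with Levi factor $G_0$, and $H=H_0\ltimes N$ with $H_0\subset G_0$ reductive. The character is $\chi=\omega\otimes\xi$, where $\xi(\exp X)=\psi(\langle\Xi,X\rangle)$ for an element $\Xi\in\bar\Fn(F)$ fixed by $H_0$. If $H$ is reductive, then $N=1$ and $\Xi=0$.

Put $Z_{G,H}=Z_G\cap H$, and let $A_{G,H}$ be its maximal split torus. The pair is \emph{minimal} if $(B\cap H)/Z_{G,H}$ is finite for a Borel subgroup $B$ with $BH$ open. Let $\theta$ be a quasi-character of $G(F)$, for example $\theta_\pi$, which transforms by $\omega$ under $Z_{G,H}(F)$. Its germs at a semisimple element $t$ are denoted by $c_{\theta,\CO}(t)$, where $\CO$ is a nilpotent orbit in $\Fg_t(F)$. No property of the germs is needed except their equivariance under the center.

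\subsection{The geometric multiplicity}
We recall the definitions of \cite[\S\S3--6]{Wan}.

\begin{defn}\label{support}
For semisimple $t\in H_0(F)$ put $T(F)=Z_{G_t}(F)\cap H(F)$, so that $(G_T,H_T)=(G_t,H_t)$. The set $\CT(G,H)$ consists of the $H_0(F)$-conjugacy classes of those $T$ for which $(G_T,H_T)$ is minimal, $G_T$ is quasi-split, and $T(F)/Z_{G,H}(F)$ is compact.
\end{defn}

In our models every such $T$ will be a torus, so we omit Wan's conventions for disconnected $T$.

\begin{rmk}
Definition 3.1(2) of \cite{Wan} prints the center of the full centralizer of $T$. It has to be read with the connected centralizer, as above. This agrees with the description of the support in Remark 3.4 there, and with its use in \S7. The literal reading would admit $T=\{\pm1\}$ for $(\SO_3\times\SO_2,\SO_2)$, contrary to \S7.2 there.
\end{rmk}

Now suppose that $(G,H)$ is minimal and $G$ is quasi-split. Let $B_0$ be a Borel $F$-subgroup of $G_0$ with $B_0H_0$ open. Let $c$ be the number of Zariski components of $B_0(F)\cap H_0(F)$, and let $d'$ be the number of open orbits of $H_0(F)$ on $G_0(F)/B_0(F)$. Put $d=d'\,[W_{G_0}:W_X]$, where $W_X$ is the little Weyl group of $G_0/H_0$.

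Let $\Fh_0'$ be the orthogonal complement in $\Fh_0$ of the Lie algebra of $Z_{G_0}\cap H_0$, and let $\Fh_0^\perp$ be the orthogonal complement of $\Fh_0'$ in $\Fg_0$. The slice is
$$\Sigma=\Xi+\Fh_0^\perp(F)+\Fn(F).$$

A regular nilpotent orbit $\CO\subset\Fg(F)$ contains a sum $\Xi_\CO$ of nonzero negative simple root vectors for a Borel pair $(B,T_0)$ over $F$. A regular semisimple class is \emph{associated to} $\CO$ if it meets the Kostant section $\Xi_\CO+\Fb(F)$.

For regular semisimple $X$, let $L(X)$ be the centralizer of the maximal split subtorus of $G_X$. For $T\in\CT(G,H)$, let $L_T$ be the centralizer in $G$ of a maximal split torus of $G_T$.

\begin{defn}
The element $X$ is \emph{null} if $L(X)$ contains no conjugate of any $L_T$ with $T\neq Z_{G,H}$. The set $\CN=\CN(G,H,\xi)$ consists of the regular nilpotent orbits $\CO$ such that almost every null class associated to $\CO$ meets $\Sigma$.
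\end{defn}

For $T\in\CT(G,H)$, let $c_T,d_T,\CN_T$ be these objects for the pair $(G_T,H_T)$, and put $i_T=[Z_{H_0}(T)(F):H_{0,T}(F)]$. Then
\begin{gather}
m_{geom}(\theta)=\sum_{T\in\CT(G,H)}\frac1{|W(H_0,T)|}\int_{T(F)/A_{G,H}(F)}\omega(t)^{-1}D^H(t)\,\gamma_T(t)\,dt,\label{shape}\\
\gamma_T(t)=\frac{d_T}{i_T\,c_T\,|\CN_T|}\sum_{\CO\in\CN_T}c_{\theta,\CO}(t).\label{gamma}
\end{gather}
Here $W(H_0,T)$ is the rational Weyl group, $D^H$ is the Weyl determinant of $H$, and $dt$ has total mass $1$.

Each known formula has the shape \eqref{shape}, with an explicit list of tori and explicit functions $\gamma_T$. So Theorem \ref{main} amounts to computing $\CT(G,H)$ and \eqref{gamma}.

\subsection{Standard facts}\label{facts}
Besides Witt's theorem we use the following.
\begin{enumerate}
\item[(F1)] (Kostant \cite{Kos}.) The fibers of $\Xi_\CO+\Fb(F)\to(\Fg\git G)(F)$ are nonempty, and each is one conjugacy class under the unipotent radical of $B(F)$. So each regular semisimple stable class contains exactly one class associated to $\CO$.
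\item[(F2)] The group $G_{ad}(F)$ permutes the regular nilpotent orbits transitively. For quasi-split $\GL_n$, $\SO_{2n+1}$, $\RU_{2n+1}$ and $\GU_n$ there is one such orbit. For quasi-split $\RU_{2n}$ there are two.
\item[(F3)] (Tate duality \cite[I.2.3]{Mil}.) If $S$ is an $F$-group of multiplicative type, the cup product $H^1(F,S)\times H^1(F,X^*(S))\to\mathbb Q/\mathbb Z$ is a perfect pairing.
\item[(F4)] The pairs $(\SO_{n+1}\times\SO_n,\SO_n)$, $(\GL_{n+1}\times\GL_n,\GL_n)$ and $(\GL_2^3,\GL_2)$ are wavefront, with $W_X=W_{G_0}$. See \cite{SV}, \cite[\S6.6]{B15} and \cite[Proposition 4.3]{Wan16}. Central tori do not affect this equality.
\item[(F5)] The pairs $(G,H)$ and $(G_0,H_0)$ have the same stabilizer for the open Borel orbit, as one sees by taking $B\subset\bar P$. For a group pair $(L\times L,L)$ this stabilizer is a maximal torus of $L$. So if $(G,H)$ is minimal and $(G_0,H_0)$ has such a factor over $\bar F$, then $L$ is a torus.
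\end{enumerate}

\section{The Whittaker model}\label{whittaker}

Here $G$ is quasi-split, $P=B=T_0N$ and $H=Z_G^\circ N$. The element $\Xi$ lies in a regular nilpotent orbit $\CO$, and the known formula is $c_{\theta,\CO}(1)$.

The only member of $\CT(G,H)$ is $T=Z_G^\circ$. Since $G_0$ is a torus and $H_0$ is connected, $c_T=d_T=i_T=1$. Every regular semisimple element is null, and $\Sigma=\Xi+\Fb(F)$. Thus $\CO\in\CN$ by definition. The next proposition gives $\CN=\{\CO\}$, which proves Theorem \ref{main} for this model.

\begin{prop}\label{separate}
If $\CO'\neq\CO$ are regular nilpotent orbits, then a nonempty open set of regular semisimple classes is associated to $\CO'$ and not to $\CO$.
\end{prop}

\begin{lem}\label{survive}
Let $0\neq z\in H^1(F,Z_G)$. For $X$ in a nonempty open set of regular semisimple stable classes, the image of $z$ in $H^1(F,G_X)$ is nonzero.
\end{lem}

\begin{proof}
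By (F3), some cocycle $a$ with values in $X^*(Z_G)$ pairs nontrivially with $z$. Let $Q$ be the root lattice. The group $X^*(T_0)\rtimes W_G$ permutes the alcoves of $X^*(T_0)\otimes\mathbb R$, and its normal subgroup $Q\rtimes W_G$ does so simply transitively. Hence the stabilizer of the alcove
$$\{x\mid 0<\langle x,\beta^\vee\rangle<1\text{ for all positive roots }\beta\}$$
maps isomorphically onto $X^*(T_0)/Q=X^*(Z_G)$. This isomorphism is Galois equivariant, because $B$ is defined over $F$. So $a$ lifts to a cocycle $\sigma\mapsto(\lambda_\sigma,w_\sigma)$ with values in $X^*(T_0)\rtimes W_G$.

Let $S$ be the twist of $T_0$ by the cocycle $w$. The cocycle relation $\lambda_{\sigma\tau}=\lambda_\sigma+w_\sigma\sigma(\lambda_\tau)$ says that $\lambda$ is a cocycle in $X^*(S)$, and it lifts $a$. So the image of $z$ in $H^1(F,S)$ pairs nontrivially with $\lambda$, and is nonzero.

The regular elements of $\mathrm{Lie}(S)(F)$ map onto a nonempty open subset of $(\Ft_0/W_G)(F)=(\Fg\git G)(F)$. If $X\in\Fg(F)$ lies over this subset, conjugation by an element of $G(\bar F)$ gives an $F$-isomorphism $S\simeq G_X$ which is the identity on $Z_G$.
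\end{proof}

\begin{proof}[Proof of Proposition \ref{separate}]
By (F2), $\CO'=g\CO$ with $g\in G_{ad}(F)$. Lift $g$ to $\tilde g\in G(\bar F)$. The class $z\in H^1(F,Z_G)$ of $\sigma\mapsto\tilde g^{-1}\sigma(\tilde g)$ is nonzero, since $g$ does not come from $G(F)$.

Take $X$ associated to $\CO$ in one of the stable classes of Lemma \ref{survive}. Then $gX$ is associated to $\CO'$. If it were also associated to $\CO$, it would be $G(F)$-conjugate to $X$ by (F1). We would have $\tilde g\in G(F)G_X(\bar F)$, and $z$ would vanish in $H^1(F,G_X)$. This contradicts the choice of $X$.
\end{proof}

\section{The Gan-Gross-Prasad model}

We treat both cases at once. Let $E=F$ in the orthogonal case, and let $E/F$ be quadratic in the unitary case. Let $V$ be a hermitian space over $E$, with form $(\,,)$ linear in the second variable. Write $\RU(V)$ for its isometry group and $\RU^\circ(V)$ for the neutral component. We write $\BH$ for the hyperbolic plane, $\langle\delta_1,\dots,\delta_n\rangle$ for a diagonal form, and $\sim$ for Witt equivalence.

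Fix an orthogonal decomposition $V=W\oplus D\oplus Z$. Here $D=Ev_0$ with $\nu=(v_0,v_0)\neq0$, and $Z$ has a basis $v_{\pm1},\dots,v_{\pm r}$ with $(v_i,v_j)=\delta_{i,-j}$. Put $Z_i=\mathrm{span}(v_i,\dots,v_r)$ for $i\geq1$. Let $P_V\subset\RU^\circ(V)$ be the stabilizer of this flag, and $N$ its unipotent radical. Then
$$G=\RU^\circ(V)\times\RU^\circ(W),\qquad H_0=\RU^\circ(W).$$
After rescaling the $v_i$ with $i\neq0$, we have $\Xi W=0$ and $\Xi v_i=v_{i-1}$ for $1\leq i\leq r$.

Denote by $V_o$ and $V_e$ the odd and the even dimensional space among $V$ and $W$. Put $\mu=\nu$ if $V_e=V$, and $\mu=-\nu$ if $V_e=W$. When $G$ is quasi-split, write $V_o\simeq\langle\delta\rangle\oplus\BH^m$ and $\dim V_e=2k$. Comparing $V$ with $W$ gives
\begin{equation}\label{signs}
V_e\sim\langle\delta,\mu\rangle,\qquad \epsilon:=(-1)^r\nu=(-1)^{k+m+1}\mu .
\end{equation}
In the orthogonal case, $V_e$ then has a hyperplane $\langle\mu\rangle\oplus\BH^{k-1}$ if $k\geq1$. Let $\CO_\mu\subset\Fu(V_e)$ be the orbit of a regular nilpotent element of that hyperplane. For $k=0$ put $\CO_\mu=\{0\}$.

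The known formula (\cite[\S\S7.3, 13.1]{W10}, \cite[\S11]{B15}) is \eqref{shape} with the following data.
\begin{itemize}
\item The torus $T$ is an anisotropic maximal torus of $\RU^\circ(W')$, where $W=W'\oplus W''$. The groups of $W''$ and $V''=W''\oplus D\oplus Z$ are quasi-split, and $\dim W'$ is even if $E=F$.
\item In the orthogonal case, $\gamma_T$ is the germ at one orbit, which is $\CO_\mu$ for the even space among $V'',W''$ and the unique regular orbit for the odd one. Waldspurger calls the first $\CO_{\nu_0}$ or $\CO_{-\nu_0}$; see also \cite[\S2.1]{Luo}.
\item In the unitary case, $\gamma_T$ is the average of all regular germs.
\end{itemize}
In those papers our $D^H(t)$ appears as $D^{H_0}(t)\Delta(t)^r$, or as $D^G(t)^{1/2}\Delta(t)^{-1/2}$, with $\Delta(t)=|\det_F(1-t)|_{W'}|$. In the unitary case both Wan's integral and the known one are regularized by inserting $\Delta(t)^s$ and letting $s\to0^+$.

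\subsection{The support and the constants}

\begin{lem}\label{open}
If $G$ is quasi-split, then $(G,H)$ is minimal and $c=d=1$.
\end{lem}

\begin{proof}
Put $V_0=W\oplus D$. By (F4), it is enough to show that $H_0(F)$ has a dense open orbit with trivial stabilizer on pairs of Borel $F$-subgroups of $\RU^\circ(V_0)$ and $\RU^\circ(W)$. This is clear if $\RU^\circ(V_0)$ is a torus, since then $H_0=1$.

Otherwise a Borel subgroup of $\RU^\circ(V_0)$ consists of an isotropic line $\ell$ and a Borel subgroup for $\ell^\perp/\ell$. Generically $\ell=E(v_0+w)$ with $w\in W$ and $(w,w)=-\nu$. By Witt's theorem $H_0(F)$ is transitive on these $w$. The stabilizer of $w$ is $\RU^\circ(W_1)$, where $W_1=W\cap w^\perp\simeq\ell^\perp/\ell$. Now apply induction to $W=W_1\oplus Ew$.
\end{proof}

Let $t\in H_0(F)$ be semisimple. Put $W''=\ker(t-1)$ and let $W'$ be its orthogonal complement in $W$. If $E=F$, then $\dim W'$ is even because $\det t=1$. The pair $(G_t,H_t)$ is the product of the group pair of $\RU^\circ(W')_t$ and the Gan-Gross-Prasad pair of $(V'',W'')$.

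Assume that $G_t$ is quasi-split. By (F5) and Lemma \ref{open}, the pair is minimal exactly when $\RU^\circ(W')_t$ is a maximal torus of $\RU^\circ(W')$. This torus is then the group $T$ of Definition \ref{support}, because a central element of $\RU^\circ(V'')$ fixing $v_0$ is trivial. Every maximal torus arises from a generic $t$ in it. So $\CT(G,H)$ is the known list.

Since $Z_{H_0}(T)=T\times\RU^\circ(W'')$, we have $i_T=1$. The factor $(T\times T,T)$ does not affect $c$, $d$ or $\CN$. Replacing $(V,W)$ by $(V'',W'')$, we are reduced to the following statement.

\begin{prop}\label{GGP}
Let $G$ be quasi-split. In the unitary case, $\CN$ consists of all regular nilpotent orbits. In the orthogonal case, it consists of the single regular orbit whose $V_e$-component is $\CO_\mu$.
\end{prop}

\subsection{The slice}
Let $X_W$ be the compression of $X\in\Fu(V)$ to $W$, that is, its restriction followed by orthogonal projection. For the trace form, $\Sigma$ consists of the pairs $(X,-X_W)$ with $X\in\Xi+\Fp_V(F)$. We drop the minus sign. This replaces the $W$-component $\CO$ of an orbit by $-\CO$, and does not affect Proposition \ref{GGP}, since $-\CO=\CO$ in the orthogonal case.

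In the orthogonal case, $\Sigma$ is preserved by the diagonal $\mathrm O(W)$ and by $-1$ on $V_o$. These meet every component of $\mathrm O(V)\times\mathrm O(W)$. So in deciding whether a class meets $\Sigma$, we may conjugate by the full isometry groups.

For $a\in E[s]$ put $a^*(s)=\bar a(-s)$. If $X$ is skew-adjoint, the adjoint of $a(X)$ is $a^*(X)$, and the characteristic polynomial $p_X$ satisfies $p_X^*=\pm p_X$. For a vector $v$ put
$$f_{X,v}(s)=(v,(s-X)^{-1}v)=\sum_{j\geq0}(v,X^jv)s^{-j-1}.$$
Then $f_{X,v}^*=-f_{X,v}$. We say that $X$ \emph{represents} $R\in E[s]$ if $f_{X,v}\equiv R/p_X$ modulo $E[s]$ for some $v$. We have $f_{X,a(X)v}\equiv aa^*f_{X,v}$. Hence, if $a$ is prime to $p_X$,
\begin{equation}\label{norm}
X\text{ represents }R\iff X\text{ represents }aa^*R .
\end{equation}

\begin{lem}\label{slice}
Let $X\in\Fu(V)$ and $Y\in\Fu(W)$, and put $p=p_X$, $q=p_Y$.
\begin{enumerate}
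\item $X$ is $\RU(V)$-conjugate to an $X'\in\Xi+\Fp_V(F)$ with $p_{X'_W}=q$ if and only if $X$ represents $\epsilon q$.
\item $Y=X'_W$ for an $X'\in\Xi+\Fp_V(F)$ with $p_{X'}=p$ if and only if $Y$ represents $\epsilon p$.
\end{enumerate}
\end{lem}

\begin{proof}
First suppose that $X\in\Xi+\Fp_V(F)$ and $Y=X_W$. Put $v=v_r$. Then $X^jv\in v_{r-j}+Z_{r-j+1}$ for $j\leq r$, so
\begin{equation}\label{moments}
(v,X^jv)=0\quad(j<2r),\qquad (v,X^{2r}v)=\epsilon .
\end{equation}
Therefore $C=\mathrm{span}(v,\dots,X^{2r}v)$ is nondegenerate of dimension $2r+1$. It contains $Z_1\oplus D$, so $C^\perp\subset Z_1\oplus W$, and the projection $C^\perp\to W$ is an isometry. Since $XZ_1\subset Z_1\oplus D$, this isometry identifies the compression of $X$ to $C^\perp$ with $Y$.

For $u\in C^\perp$, the $C$-component of $Xu$ is orthogonal to $v,\dots,X^{2r-1}v$, so it is a multiple of $v$. Thus for some $w\in C^\perp$,
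\begin{equation}\label{normal}
X=(X_C\oplus Y)+(v,\cdot)\,w-(w,\cdot)\,v ,
\end{equation}
where $X_C$ is the compression to $C$. By \eqref{moments}, $f_{X_C,v}=\epsilon/p_{X_C}$. The Schur complement of $s-Y$ in $s-X$ is $s-X_C+f_{Y,w}\,(v,\cdot)\,v$, a rank one perturbation of $s-X_C$. Taking its determinant and its inverse gives
\begin{equation}\label{schur}
p=q\,(p_{X_C}+\epsilon f_{Y,w}),\qquad f_{X,v}=\epsilon q/p .
\end{equation}
In particular $f_{Y,\epsilon w}\equiv\epsilon p/q$. This proves ``only if'' in both parts.

Suppose that $X$ represents $\epsilon q$. Then $f_{X,v}=\epsilon q/p$ for some $v$, since both sides vanish at infinity. This implies \eqref{moments}. So $v,Xv,\dots,X^rv$ are independent and have the same Gram matrix as $v_r,v_{r-1},\dots,v_0$. By Witt's theorem, some $g\in\RU(V)(F)$ carries the first list to the second. Then $X'=gXg^{-1}$ agrees with $\Xi$ on $Z_1$, so it lies in $\Xi+\Fp_V(F)$. By \eqref{schur}, $p_{X'_W}=q$.

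Suppose that $Y$ represents $\epsilon p$. Choose $w\in W$ with $\epsilon f_{Y,w}\equiv p/q$. Then $b=p/q-\epsilon f_{Y,w}$ is a monic polynomial of degree $2r+1$ with $b^*=-b$. Put $C=D\oplus Z$. By (F1) for $\RU^\circ(C)$, some $X_C\in\Xi+\Fp_C(F)$ has characteristic polynomial $b$. Define $X'$ by \eqref{normal} with $v=v_r$. Then $X'\in\Xi+\Fp_V(F)$ and $X'_W=Y$, and $p_{X'}=p$ by \eqref{schur}.
\end{proof}

If $W=0$, or if $E=F$ and $\dim W=1$, then $\Xi+\Fp_V(F)$ is a Kostant section. Applying Lemma \ref{slice}(1) in these two situations, we get criteria for regular semisimple $X_o\in\Fu(V_o)$ and $X_e\in\Fu(V_e)$:
\begin{align}
&X_o\text{ is associated to the regular orbit}\iff X_o\text{ represents }(-1)^m\delta,\label{Kodd}\\
&X_e\text{ is associated to }\CO_\mu\iff X_e\text{ represents }(-1)^{k-1}\mu s\qquad(E=F,\ k\geq1).\label{Keven}
\end{align}

\subsection{Null elements}\label{nullsec}
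Let $X\in\Fu(V)$ have separable characteristic polynomial. Let $V^{ell}$ be the sum of the spaces $\ker b(X)$, over the irreducible factors $b$ of $p_X$ with $b^*=\pm b$. The other factors come in pairs $b,\pm b^*$, whose kernels are isotropic and dual to each other. Hence $V^{ell}\sim V$, and $L(X)$ is the product of $\RU^\circ(V^{ell})$ and general linear groups.

For a space $V_j\sim V$ of dimension $j\geq1$, let $L_j$ be the Levi subgroup which is the product of $\RU^\circ(V_j)$ and copies of $\GL_1(E)$. Then $L(X)$ contains a conjugate of $L_j$ whenever $j\leq\dim V^{ell}$.

Call $X$ \emph{hyperbolic} if $V^{ell}=0$, or if $E=F$ and $\dim V^{ell}=1$. Equivalently, $p_X$ is $(-1)^naa^*$ in the first case and $(-1)^ns\,aa^*$ in the second, with $a$ monic of degree $n$. A hyperbolic element is determined up to $\RU(V)$-conjugacy by $p_X$. Indeed, $\ker a(X)\simeq E[s]/(a)$, its dual is $\ker a^*(X)$, and Witt cancellation determines the remaining line.

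\begin{lem}\label{null}
Let $G$ be quasi-split, and let $(X_o,X_e)\in\Fg(F)$ be null with separable characteristic polynomials. Then $X_e$ is hyperbolic, or $E=F$ and $X_o$ is hyperbolic.
\end{lem}

\begin{proof}
Assume the contrary. We find a subspace $W'\neq0$ of $W$ such that $T=\RU^\circ(W')$ lies in $\CT(G,H)$, and $L(X_o)\times L(X_e)$ contains a conjugate of $L_T$. Note that the component of $L_T$ on each of the two spaces is $L_j$, where $j$ is $\dim W'$ plus the dimension of the anisotropic kernel of the complement of $W'$.

In the unitary case $V_e$ is split and $\dim V_e^{ell}\geq2$. Take $W'=\langle\delta\rangle$, which embeds in $V_o$ and in $V_e$. Its complements are Witt equivalent to $0$ and $\langle-\delta\rangle$. So they are quasi-split, and $L_T=L_1\times L_2$.

In the orthogonal case $\dim V_o^{ell}\geq3$ and $\dim V_e^{ell}\geq2$. If $V_e$ is split then $\dim V_e^{ell}\geq4$, because a two-dimensional $V_e^{ell}$ is anisotropic. Take an anisotropic plane $W'=\langle\delta,\mu'\rangle$, with $\mu'=\mu$ if $V_e$ is not split. It embeds in both spaces, with complements Witt equivalent to $\langle-\mu'\rangle$ and $\langle\mu,-\mu'\rangle$. These are quasi-split. We get $L_T=L_3\times L_4$ if $V_e$ is split, and $L_T=L_3\times L_2$ otherwise.
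\end{proof}

\subsection{The proof of Proposition \ref{GGP}}
Discarding a proper Zariski closed set, we consider pairs $(X_o,X_e)$ whose characteristic polynomials $p_o,p_e$ are separable and coprime. Suppose that one member is hyperbolic. Its class is determined by its polynomial. So by Lemma \ref{slice}, the class of the pair meets $\Sigma$ if and only if the other member represents $\epsilon$ times that polynomial. We evaluate this condition with \eqref{signs} and \eqref{norm}.

\begin{enumerate}
\item[(a)] Let $X_e$ be hyperbolic. Then $V_e$ is split, so we may take $\delta=-\mu$, and $\epsilon p_e=(-1)^m\delta\,aa^*$. By \eqref{Kodd}, the class meets $\Sigma$ if and only if $X_o$ is associated to the regular orbit.
\item[(b)] Let $E=F$, $k\geq1$, and let $X_o$ be hyperbolic. Then $\epsilon p_o=(-1)^{k-1}\mu s\,aa^*$. By \eqref{Keven}, the class meets $\Sigma$ if and only if $X_e$ is associated to $\CO_\mu$.
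\end{enumerate}
If $k=0$ we are always in case (a). By Lemma \ref{null}, every orbit named in Proposition \ref{GGP} lies in $\CN$.

It remains to exclude, for $E=F$, an orbit whose $V_e$-component is $\CO'\neq\CO_\mu$. Let $X_o$ be conjugate to a regular element of the split Cartan subalgebra. Let $X_e$ be associated to $\CO'$ and not to $\CO_\mu$. By Proposition \ref{separate} there is a nonempty open set of such pairs. They are null, since $L(X_o)$ is a torus, whereas each $L_T$ with $T\neq1$ has the nonabelian factor $\SO(W'\oplus\text{line})$ on $V_o$. They are associated to the orbit in question, and by (b) the generic ones do not meet $\Sigma$. So this orbit is not in $\CN$. \qed

\section{The Ginzburg-Rallis model}

In the linear case, $G=\GL_3(A)$ and $H_0=A^\times$, where $A$ is a quaternion algebra, possibly split. In the unitary cases, $E=F(\sqrt\alpha)$, $V_2$ is a hermitian plane, and $V=V_2^{\oplus3}$ carries the form $\sum_i(x_i,y_{4-i})$. Then $(G,H_0)$ is $(\RU(V),\RU(V_2))$ or $(\GU(V),\GU(V_2))$. In the linear case we put $\alpha=\sqrt\alpha=1$.

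In all cases $H_0$ is embedded diagonally and $P$ is block upper triangular. After conjugation by a block scalar element of $G_0(F)$, the matrix $\Xi$ has $\sqrt\alpha$ in its two subdiagonal blocks and zero elsewhere.

The known formula (\cite{Wan15}, \cite{Wan16}, \cite{WZ}) is \eqref{shape} with the following data. The elliptic maximal tori of $H_0$ occur, and $\gamma_T$ is the germ at the unique regular nilpotent orbit of $\Fg_T(F)$. If $G$ is quasi-split, then $T=Z_G$ occurs too, and contributes the sum of all regular germs at $1$.

A noncentral semisimple $t\in H_0(F)$ has a maximal torus $T$ as its centralizer in $H_0$. The group $G_t$ is of type $A_2\times A_2$, with center $T$ and Borel subgroup $P\cap G_t$. So $(G_t,H_t)$ is a Whittaker model. Thus $T\in\CT(G,H)$ exactly when $T$ is elliptic, and Section \ref{whittaker} gives the required $\gamma_T$.

A central $t$ gives $T=Z_G$, which can occur only for quasi-split $G$. Assume this from now on. The flag variety of $G_0$ is a form of $(\mathbb P^1)^3$, and $H_0/Z_G$ acts simply transitively on its open orbit. So the pair is minimal and $c_T=i_T=1$. By (F4),
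$$d_T=[(H_0/Z_G)(F):H_0(F)/Z_G(F)].$$
This index is $1$ for $\GL_2$ and $\GU_2$, by Hilbert's Theorem 90. For $\RU_2$ it is $[F^\times:N_{E/F}E^\times]=2$. By (F2), $d_T$ is the number of regular nilpotent orbits of $\Fg(F)$. It remains to show that $\CN$ contains all of them, and this follows from the next proposition.

\begin{prop}\label{GR}
Every null element $X\in\Fg(F)$ is conjugate to an element of $\Sigma$.
\end{prop}

\begin{proof}
Adding a central element preserves nullity and $\Sigma$. So we may assume that $X$ has trace zero. The characteristic polynomial of $X/\sqrt\alpha$ is separable, and has the form
$$p=s^6+p_4s^4+p_3s^3+p_2s^2+p_1s+p_0\in F[s].$$

In the linear case an elliptic maximal torus $T$ has $L_T=\GL_2^3$. Since $X$ is null, $p$ has an irreducible factor of odd degree. Hence it has a root in $F$, or it is a product of two monic cubics.

In the unitary cases, let $T$ be the stabilizer of two orthogonal anisotropic lines in $V_2$. Then $L_T$ is the group $L_2$ of Section \ref{nullsec}, or its similitude version. Since $X$ is null, it is hyperbolic, and $p=a\bar a$ with $a\in E[s]$ a monic cubic.

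In all cases $p$ determines the class of $X$. Moreover, either $\alpha=1$ and $p$ has a root in $F$, or
\begin{equation}\label{squares}
p=S_1^2-\alpha S_2^2,\qquad S_1,S_2\in F[s],\quad S_1\text{ monic cubic},\quad\deg S_2\leq2 .
\end{equation}

Put $S=s^3+(p_4s+p_3)/2$ and $R=S^2-p$, so that $\deg R\leq2$. We claim that $R(s_0)=\alpha x^2$ for some $s_0,x\in F$. If $\alpha=1$ and $p(s_0)=0$, take $x=S(s_0)$. In the case \eqref{squares}, $S_1$ has no $s^2$-term. So $\deg(S-S_1)\leq1$, and
$$R=(S-S_1)(S+S_1)+\alpha S_2^2 .$$
If $S-S_1$ were a nonzero constant, the right side would have degree $3$ or $4$. So $S-S_1$ has a zero $s_0\in F$, and we take $x=S_2(s_0)$.

Write $R=\alpha x^2+(s-s_0)y$, with $y\in F[s]$ of degree at most $1$. Define $2\times2$ matrices $B_1,B_2$ by
$$s^3-2sB_1-B_2=\begin{pmatrix}S+\sqrt\alpha\,x&s-s_0\\ y&S-\sqrt\alpha\,x\end{pmatrix}.$$
The determinant of this matrix is $S^2-R=p$. In the unitary cases, $B_1$ and $B_2$ are self-adjoint for the form $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on $V_2$. Therefore
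$$X'=\sqrt\alpha\begin{pmatrix}0&B_1&B_2\\ 1&0&B_1\\ 0&1&0\end{pmatrix}$$
lies in $\Xi+\Fn(F)\subset\Sigma$. Block elimination shows that $X'/\sqrt\alpha$ has characteristic polynomial $\det(s^3-2sB_1-B_2)=p$. So $X'$ is conjugate to $X$.
\end{proof}

\section{The Galois model and the Shalika model}

For the Galois model, $G=\mathrm{Res}_{E/F}H$ and $H_0=H$. For the Shalika model, $G=\GL_2(A)$ for a central simple algebra $A$, the group $H_0=A^\times$ is diagonal, and $P$ is block upper triangular. The known formulas (\cite{B18}, \cite{BW}) are \eqref{shape}, with $T$ running over the elliptic maximal tori of $H_0$. The function $\gamma_T$ is $\theta$ in the first case, and the germ at the unique regular nilpotent orbit of $\Fg_T(F)$ in the second.

For semisimple $t\in H_0(F)$, the pair $(G_{0,t},H_{0,t})$ is a group pair over $\bar F$. By (F5), minimality forces $H_{0,t}$ to be a maximal torus $T$ of $H_0$. Conversely, suppose that it is one.

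In the Galois case $G_t$ is a torus and $\Sigma=\Fg_t(F)$. So $c_T=d_T=1$, $\CN_T=\{0\}$, and $c_{\theta,0}(t)=\theta(t)$ for generic $t\in T(F)$. In the Shalika case $T(F)=K^\times$ for an \'etale algebra $K$. Then $(G_t,H_t)$ is the Whittaker model of $\GL_2(K)$, and Section \ref{whittaker} applies.

In both cases the pair $(G_t,H_t)$ is minimal, $G_t$ is quasi-split, $Z_{G_t}\cap H=T$, and $i_T=1$. The compactness condition says that $T$ is elliptic. Thus $\CT(G,H)$ and the functions $\gamma_T$ are the known ones. This completes the proof of Theorem \ref{main}. \qed

\end{document}
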